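\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theorem*}{Theorem}
\newtheorem{mechanism}{Mechanism}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\rank}{rank}
\newcommand{\FB}{\mathrm{FB}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\title{The Price of Private Constraints in Autobidding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An autobidder maximizes her value subject to a return-on-spend (RoS) target and, often, a budget. When the target is public and there is no budget, a Bayesian designer can collect the first-best revenue by scaling threshold payments until the RoS constraint binds. This is impossible once targets and values are both private. We ask how much of the first-best revenue survives.

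For large markets in which values, targets and budgets are all private, the answer is exactly $1-1/e$. We first show that no truthful mechanism does better, even for a single item and i.i.d.\ buyers. We then give matching mechanisms for two kinds of large market. With $n$ i.i.d.\ buyers and any supply we obtain a $1-(n/(n+1))^n$ fraction, and this extends to matroids. With $k$ units and arbitrary independent buyers we obtain $1-1/e-O(1/\sqrt k)$. In every downward-closed market, with arbitrary multi-dimensional valuations, we obtain $1/2$, which is optimal among anonymous mechanisms. All of these guarantees also hold without budgets, where we show that no mechanism can guarantee $0.683$.
\end{abstract}

\section{Introduction}
An advertiser who uses an autobidder does not submit bids. She states how much value she requires per unit of spend and how much she can spend in total. Software then buys as much value as these two constraints allow~\cite{ABM19,survey}. The constraints apply to the campaign as a whole, so a bargain on one impression can pay for a loss on another.

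Such a buyer does not value unspent money, and a designer can exploit this. Balseiro et al.~\cite{BDMMZ21} showed that if RoS targets are public, a second-price auction with suitably scaled payments is truthful and collects the entire target-normalized value of the efficient allocation. Cai, Liaw, Mehta, Tan and Zhao~\cite{CLMTZ26} carried this idea to two-sided markets with downward-closed constraints. They multiply each buyer's threshold payments by a personal constant, chosen so that her RoS constraint binds. The proceeds pay the sellers, which circumvents the Myerson--Satterthwaite impossibility.

\paragraph{Towards Private Constraints}
That constant is computed from the buyer's target, yet targets and budgets are exactly what advertisers report to the platform. Balseiro et al.~\cite{BDMMZ21} proved that the first best is attainable when either values or targets are public, and unattainable when both are private. Optimal mechanisms have since been found for private targets with public values and budgets~\cite{BDMMZ22}, and, among deterministic mechanisms, for one buyer with a private value and target~\cite{BDMMZ24}. For several fully private buyers, to our knowledge, neither the optimal mechanism nor its worst-case gap to the first best was known. We therefore ask:
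\begin{equation*}
\emph{What fraction of the first-best revenue is attainable when values and constraints are private?}\tag{*}
\end{equation*}

\subsection{Our Results}
We work in the Bayesian model of~\cite{BDMMZ21,CLMTZ26} and give each buyer a private \emph{campaign}, which specifies her target, her budget and the distribution of her valuation. Her constraints hold in expectation given her campaign. Table~\ref{tab:results} summarizes the results.

\begin{table}[ht]
\centering
\caption{Fraction of the first-best revenue. Guarantees hold up to an arbitrarily small loss. Impossibilities are proved in markets with many i.i.d.\ buyers.}
\label{tab:results}
\medskip
\small
\begin{tabular}{|l|c|c|}
\hline
Market & Guarantee & Impossibility\\
\hline
Matroid, $r$ copies of each buyer & $1-(\frac{r}{r+1})^r$ (Thm.~\ref{thm:matroid}) & $1-\frac1e$ (Thm.~\ref{thm:upper})\\
\hline
$k$ units, arbitrary buyers & $1-\frac1e-O(k^{-1/2})$ (Thm.~\ref{thm:supply}) & $1-\frac1e$ (Thm.~\ref{thm:upper})\\
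\hline
Any downward-closed market & $\frac12$ (Thm.~\ref{thm:half}) & $\frac12$ if anonymous (Thm.~\ref{thm:anonymous})\\
\hline
No budgets & as above & $0.683$ (Thm.~\ref{thm:nobudget})\\
\hline
\end{tabular}
\end{table}

Our main result answers (*) for large markets.

\begin{theorem*}[Informal]
With private values, targets and budgets, the worst-case ratio of the optimal truthful revenue to the first-best revenue tends to $1-1/e$. This holds for a single item as the number of i.i.d.\ buyers grows, and for arbitrary independent unit-demand buyers as the number of units grows.
\end{theorem*}

The guarantees hold against every randomized deviation. The impossibility holds even when a buyer must commit to one campaign report before she learns her value. The constant is therefore the same under both notions of truthfulness.

Our mechanisms keep the two ingredients of~\cite{CLMTZ26}: prices multiplied by a personal constant, and payments that make the buyer's constraint bind. We change the order in which they are chosen. The multiplier is fixed first, without reference to the campaign. The prices that it multiplies are then set to clear the market. Finally, a campaign-dependent fee makes the constraint bind, so that revenue again equals liquid welfare.

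A small multiplier lets buyers with slack crowd out everyone else, while a large one excludes buyers without slack. The multiplier $2$ balances these two losses and yields $1/2$ in every market. Spreading a range of multipliers over the buyers yields $1-1/e$. This asymmetry is necessary: even among identical buyers, an anonymous mechanism cannot beat $1/2$.

Two constants are not determined here. Without budgets, the optimal ratio for large multi-unit markets lies between $1-1/e\approx0.632$ and $0.683$. Over all markets, small ones included, the optimal ratio of non-anonymous mechanisms lies between $1/2$ and $1-1/e$. We also make no claim about running time.

\subsection{Related Work}
\paragraph{Autobidding with Private Constraints}
Besides~\cite{BDMMZ21,BDMMZ22,BDMMZ24}, the closest results are prior-free. Lu, Xu and Zhang~\cite{LXZ23} study private values, targets and budgets. They obtain $1/52$ of the first best for one divisible item, and constant fractions for unit-demand buyers and, in large markets, for additive buyers. Liu, Shen and Wang~\cite{LSW26} obtain $1/2$ when additive valuations are public. These mechanisms are truthful for all reports of the other buyers, whereas ours are Bayesian. On the other hand, their buyers do not pool constraints across random valuations, as ours do.

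In equilibrium, the second-price auction obtains half of the optimal liquid welfare~\cite{ABM19}. With many bidders, randomized anonymous auctions do not improve on this~\cite{Mehta22,LMP23}. Theorem~\ref{thm:anonymous} shows that with private constraints the same barrier applies to anonymous mechanisms that know the prior. Posted prices for value maximizers are studied in~\cite{DMZ22,JS26,KR26}.

\paragraph{Reductions and Pricing}
Letting a buyer choose among surrogate types, while preserving their distribution, is the method of Hartline and Lucier~\cite{HL10}, Hartline, Kleinberg and Malekian~\cite{HKM11}, and Bei and Huang~\cite{BH11}. For quasi-linear buyers their prices come from a linear program. We instead need a fixed point, in the spirit of markets for lotteries~\cite{HZ79,DEFFL16}. Our sequence of multipliers is a discrete relative of the equalizing rules that give $1-1/e$ for first-price auctions~\cite{ST13} and for budget-feasible procurement in large markets~\cite{AGN14}.

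\section{Preliminaries}\label{sec:prelim}
There are $n$ buyers. Buyer $i$ has a finite set $O_i$ of outcomes, which includes a null outcome $\emptyset$. A nonempty set $\mathcal F\subseteq\prod_iO_i$ of outcome profiles is feasible. It is \emph{downward closed}: replacing any coordinate by $\emptyset$ preserves feasibility. A valuation is a function $v:O_i\to\mathbb R_{\ge0}$ with $v(\emptyset)=0$, extended to lotteries by linearity.

In a \emph{matroid market}, each buyer is either served or not, her valuation is a number, and the served buyers must form an independent set. In a \emph{$k$-unit market}, any $k$ buyers can be served.

\paragraph{Campaigns.}
Buyer $i$ privately learns a campaign $\theta$ and then a valuation $v$. The campaign specifies a target $\tau_\theta>0$ and a budget $B_\theta\in[0,\infty]$.\footnote{Multiplying all values and targets by a common constant changes nothing, so one may assume $\tau_\theta\ge1$.} The pair $(\theta,v)$ is drawn from a public distribution $D_i$ with finite support $S_i$, independently across buyers. The valuation may be correlated with the campaign. In particular, it may be determined by it.

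\paragraph{Truthfulness.}
Each buyer reports an element of $S_i$ or abstains. The mechanism chooses a random feasible profile and payments, which may be negative. An abstaining buyer receives $\emptyset$ and pays nothing.

For a buyer with campaign $\theta$, a \emph{strategy} $f$ is a randomized map from her valuation to a report or to abstention. Let $V(f)$ be her expected value and $P(f)$ her expected payment. Both expectations are conditional on $\theta$, and range over her valuation, the truthful reports of the others, and all coins. Write $W(f)=V(f)/\tau_\theta$ for her normalized value. The strategy is \emph{admissible} if
\begin{equation*}
P(f)\le\min\{B_\theta,\,W(f)\}.\tag{Budget and RoS}
\end{equation*}
A mechanism is \emph{vBIC} if, for every buyer and campaign, truthful reporting is admissible and has the largest value among admissible strategies. With a single campaign and no budget, this is the notion used in~\cite{CLMTZ26}.

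A \emph{screening strategy} always reports the same campaign, as in the sequential screening model of~\cite{BDMMZ24}. Requiring truthfulness only against these strategies enlarges the class of mechanisms. A mechanism is \emph{anonymous} if permuting the reports permutes the distribution of outcomes and payments in the same way.

\paragraph{First-Best Revenue.}
For a randomized allocation rule $A$, let $W_i^A(\theta)$ be buyer $i$'s expected normalized value given campaign $\theta$. The first-best revenue is the optimal liquid welfare,
\begin{equation*}
\FB=\max_A\ \sum_i\E_\theta\bigl[\min\{B_\theta,\,W_i^A(\theta)\}\bigr].\tag{FB}
\end{equation*}
No mechanism in which truthful reporting is admissible earns more. The objective is concave in $A$. Hence, by averaging, an optimal rule can be chosen to respect all symmetries of the market.

\paragraph{The Ladder.}
For positive integers $r$ and $J$, the \emph{$(r,J)$-ladder} is the sequence
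\begin{equation}\label{eq:ladder}
z_j=1-\Bigl(\frac r{r+1}\Bigr)^{J+1-j}\qquad(j=1,\dots,J+1).
\end{equation}
It satisfies $1>z_1>\dots>z_{J+1}=0$ and
\begin{equation}\label{eq:step}
z_j-z_{j+1}=\frac{1-z_j}{r}=\frac{1-z_{j+1}}{r+1}.
\end{equation}
Unless stated otherwise, $J=r$. Then $z_1=\rho_r$, where
\[
\rho_r:=1-\Bigl(\frac r{r+1}\Bigr)^r,\qquad \rho_1=\frac12,\qquad \lim_{r\to\infty}\rho_r=1-\frac1e .
\]

\section{Limits on Revenue with Private Constraints}\label{sec:upper}
This section concerns $k$-unit markets with i.i.d.\ buyers whose values are independent of their campaigns. Fix a mechanism and a buyer. Let $x(\theta,v)$ and $p(\theta,v)$ be her interim probability of service and her interim payment when she reports $(\theta,v)$. Put
\[
V_\theta=\E_v[v\,x(\theta,v)],\qquad C_\theta=\E_v[x(\theta,v)],\qquad P_\theta=\E_v[p(\theta,v)].
\]
We call $P_\theta-C_\theta$ the \emph{net gain} from campaign $\theta$. It is the revenue left after paying $1$ for each unit that she consumes. The following lemma reduces our task to bounding the net gain from one buyer.

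\begin{lemma}\label{lem:reduction}
Let $x^*(\theta,v)\in[0,1]$ satisfy $x^*\le\gamma k$ for some $\gamma\le1/4$. Put
\[
C^*=\E[x^*],\qquad L^*=\E_\theta\bigl[\min\{B_\theta,\E_v[v\,x^*(\theta,v)]/\tau_\theta\}\bigr],
\]
and suppose that $nC^*=k$. Then $\FB\ge(1-2\sqrt\gamma)\,nL^*$. Moreover, a mechanism in which $\E_\theta[P_\theta-C_\theta]\le\Gamma$ for every buyer earns at most $n(\Gamma+C^*)$.
\end{lemma}

\begin{proof}
Let $Z_i=x^*(\theta_i,v_i)$ and $Z=\sum_iZ_i$. Serve buyer $i$ with probability $Z_i\min\{1,k/Z\}$. These probabilities lie in $[0,1]$ and sum to at most $k$, so they are feasible.

The sum $Z-Z_i$ has mean at most $k$ and variance at most $\gamma k^2$. Conditional on buyer $i$'s draw, we therefore have $\E(Z-k)^+\le\gamma k+\sqrt\gamma\,k\le2\sqrt\gamma\,k$. Since $\min\{1,k/Z\}\ge1-(Z-k)^+/k$, her interim allocation is at least $(1-2\sqrt\gamma)x^*$. This proves the first claim. The second holds because at most $k=nC^*$ buyers are served.
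\end{proof}

\begin{theorem}\label{thm:upper}
Fix $\eps>0$ and $k\ge1$. For every sufficiently large $n$, there is a $k$-unit market with $n$ i.i.d.\ buyers in which every vBIC mechanism earns at most $(1-1/e+\eps)\FB$. This remains true if truthfulness is required only against screening strategies.
\end{theorem}

The instance repeats one family of campaigns at many scales. To earn revenue from a campaign, the mechanism must sell to it at a low enough price per unit. A campaign at a larger scale can copy this purchase many times over. The mechanism could stop it by combining a high unit price with a subsidy, but a campaign with no budget would then claim the subsidy. So at most scales the mechanism behaves like a single posted price.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Fix integers $r$ and $K$, and let $\delta>0$ be small. Asymptotic notation refers to $\delta\to0$, with constants that depend only on $r$ and $K$. Put $\eta=\delta^{1/4}$. Using the ladder \eqref{eq:ladder}, define
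\[
M_j=\frac{1-\rho_r}{1-z_j}\quad(j\le r),\qquad M_{r+1}=0,\qquad m_j=M_j-M_{j+1}>0 .
\]
Then $\sum_jm_j=M_1=1$. Summation by parts and \eqref{eq:step} give
\begin{equation}\label{eq:mz}
\sum_{j=1}^rm_jz_j=z_1-\sum_{j=2}^rM_j(z_{j-1}-z_j)=\rho_r-\frac{r-1}{r+1}(1-\rho_r).
\end{equation}

\paragraph{The instance.}
For $\ell\in[K]$, the value equals $v_\ell=\delta^\ell$ with probability $q_\ell=\delta^{(K+2)(K+1-\ell)}$. Otherwise it is $0$. Put $b_\ell=\delta^\ell q_\ell$, and note that $b_\ell\le\delta^2b_h$ for $\ell<h$.

For $\ell\in[K]$ and $j\in[r]$, campaign $(\ell,j)$ has target $z_jv_\ell$, budget $b_\ell$ and probability $\alpha m_j/b_\ell$, where $0<\alpha\le\delta b_1$. The remaining probability, which is at least $1/2$, goes to a campaign $0$ with budget $0$ and target $1$.

Let $x^*((\ell,j),v_\ell)=z_j\delta^\ell$, and let $x^*=0$ elsewhere. This gives campaign $(\ell,j)$ normalized value exactly $b_\ell$, so
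\[
L^*=\alpha K,\qquad C^*=\alpha K\sum_jm_jz_j .
\]
For large $n$ we can choose $\alpha$ so that $nC^*=k$. Lemma~\ref{lem:reduction} then applies with $\gamma=\delta$.

Values below $v_\ell$ are at most $\delta v_\ell$. Values above it satisfy $\sum_{h<\ell}v_hq_h\le2\delta^{K+1}v_\ell q_\ell\le2\delta v_\ell b_\ell$. Hence, for every campaign $\theta$ and every $\ell$,
\begin{equation}\label{eq:value}
\frac{V_\theta}{v_\ell}\le q_\ell\,x(\theta,v_\ell)+\delta C_\theta+2\delta b_\ell,
\qquad
\frac{V_\theta}{v_\ell}\le C_\theta+2\delta b_\ell .
\end{equation}
For $\theta=(\ell,j)$, the RoS constraint reads $z_jP_\theta\le V_\theta/v_\ell$. Together with $P_\theta\le b_\ell$, the second inequality yields
\begin{equation}\label{eq:own}
P_\theta-C_\theta\le(1-z_j+2\delta)\,b_\ell .
\end{equation}

\paragraph{Copying a purchase.}
Call $\theta=(\ell,j)$ \emph{active} if its net gain is at least $\eta b_\ell$. In that case $\eta b_\ell\le P_\theta\le b_\ell$ and $C_\theta\le b_\ell$. By RoS and the first inequality in \eqref{eq:value},
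\begin{equation}\label{eq:y}
y_\theta:=q_\ell\,x(\theta,v_\ell)\ge z_jP_\theta-3\delta b_\ell\ge(z_j-o(1))P_\theta .
\end{equation}
Let $v^\circ$ minimize $p(\theta,\cdot)$, and put $p_\theta^\circ=p(\theta,v^\circ)$. Then $0\le q_\ell(p(\theta,v_\ell)-p_\theta^\circ)\le P_\theta-p_\theta^\circ$.

For $h\in[K]$ and $0\le t\le q_h/q_\ell$, consider the following screening strategy. Always report campaign $\theta$. When the true value is $v_h$, report value $v_\ell$ with probability $tq_\ell/q_h$. In all other cases, report $v^\circ$. This strategy
\begin{equation}\label{eq:copy}
\text{pays at most }\ p_\theta^\circ+t(P_\theta-p_\theta^\circ)\quad\text{and obtains value at least }\ t\,y_\theta v_h .
\end{equation}

\paragraph{Case 1: some active $\theta=(\ell,j)$ has $p_\theta^\circ<-\eta P_\theta$.}
Take $h=\ell$ and $t=-p_\theta^\circ/(P_\theta-p_\theta^\circ)$, which lies in $[\eta/2,1]$. The payment in \eqref{eq:copy} is at most $0$, so the strategy is admissible for campaign $0$. Truthfulness and \eqref{eq:y} give
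\[
V_0/v_\ell\ge t\,y_\theta=\Omega(\eta^2b_\ell)=\Omega(\sqrt\delta\,b_\ell).
\]
By \eqref{eq:value}, $C_0=\Omega(\sqrt\delta\,b_1)$. Also $P_0\le0$. All other campaigns together contribute at most $\alpha K\le\delta Kb_1$ to the expected net gain. The expected net gain is therefore negative.

\paragraph{Case 2: every active $\theta$ has $p_\theta^\circ\ge-\eta P_\theta$.}
Let $\theta=(\ell,j)$ be active, and let $\theta'=(h,j')$ with $h>\ell$ and $j'>j$. Take
\[
t=\frac{b_h-b_\ell}{(1+\eta)P_\theta}.
\]
This is allowed, because $tq_\ell\le b_hq_\ell/(\eta b_\ell)=\delta^{h-\ell}q_h/\eta\le q_h$. Since $p_\theta^\circ\le P_\theta\le b_\ell$, the payment in \eqref{eq:copy} is at most $b_h$. By \eqref{eq:y}, the value is at least $(z_j-o(1))b_hv_h$. As $z_j>z_{j'}$, the strategy is admissible for $\theta'$. Truthfulness and \eqref{eq:value} give $C_{\theta'}\ge(z_j-o(1))b_h$, and so
\begin{equation}\label{eq:later}
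P_{\theta'}-C_{\theta'}\le(1-z_j+o(1))\,b_h .
\end{equation}
By \eqref{eq:own}, this also holds when $j'=j$.

Let $j(h)$ be the least $j$ such that $(\ell,j)$ is active for some $\ell\le h$, and let $j(h)=r+1$ if there is none. This sequence is nonincreasing and starts at $j(0)=r+1$, so it changes at most $r$ times.

Suppose that $j(h)=j(h-1)=j$. Then the campaigns $(h,j')$ with $j'<j$ are inactive, and those with $j'\ge j$ satisfy \eqref{eq:later}. Scale $h$ therefore contributes at most
\[
\alpha\bigl((1-z_j)M_j+o(1)\bigr)\le\alpha\bigl(1-\rho_r+o(1)\bigr)
\]
to the expected net gain. Each of the other scales contributes at most $\alpha$, and campaign $0$ contributes at most $0$.

\medskip
In both cases, the expected net gain is at most $\Gamma=\alpha K(1-\rho_r+r/K+o(1))$. By Lemma~\ref{lem:reduction} and \eqref{eq:mz}, the ratio of revenue to $\FB$ is at most
\[
1-\frac{r-1}{r+1}(1-\rho_r)+\frac rK+o(1).
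\]
Choose $r$ large, then $K$ large, and then $\delta$ small.
\end{proof}

Anonymous mechanisms face a lower ceiling, even when values are public.

\begin{theorem}\label{thm:anonymous}
Fix $\eps>0$. For every sufficiently large $n$, there is a single-item market with $n$ i.i.d.\ buyers in which every anonymous vBIC mechanism earns at most $(1/2+\eps)\FB$.
\end{theorem}

\begin{proof}
Every value is $1$. Campaign $1$ has target $1$, budget $\delta$ and probability $\alpha/\delta$. Campaign $2$ has target $\delta$, budget $\delta^2$ and probability $\alpha/\delta^2$. The remaining probability goes to a campaign with budget $0$. Choose $\alpha$ so that $n\alpha(1+\delta)=1$. Let $x^*$ equal $\delta$, $\delta^3$ and $0$ on the three campaigns. Lemma~\ref{lem:reduction} gives $\FB\ge2(1-2\sqrt\delta)/(1+\delta)$.

By anonymity, all buyers have the same interim rule. If $P_1\le\delta^2$, the revenue is at most $n\alpha(\delta+1)=1$. Otherwise, campaign $2$ can report campaign $1$ with probability $\delta^2/P_1$ and abstain with the remaining probability. She pays $\delta^2$. Since $C_1\ge P_1$ by RoS, she is served with probability at least $\delta^2$. This strategy is admissible, so $C_2\ge\delta^2\ge P_2$. Now every campaign has $P_\theta\le C_\theta$, and the revenue is again at most $1$. Let $\delta\to0$.
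\end{proof}

Our last impossibility uses no budgets. It concerns the case in which only the value and the target are private.

\begin{theorem}\label{thm:nobudget}
For every sufficiently large $k$ and every $n$ sufficiently large given $k$, there is a $k$-unit market with $n$ i.i.d.\ buyers, no budgets, and targets independent of values, in which every vBIC mechanism earns less than $0.683\cdot\FB$.
\end{theorem}

Here a buyer's slack comes from rare, valuable impressions. She can spend it on common impressions that are worth little to her. To make her give up the slack instead, the mechanism must serve her rare impressions with a higher probability than it did at the previous scale. A probability cannot keep increasing over many scales.

\begin{proof}[Proof of Theorem~\ref{thm:nobudget}]
Fix $r$ divisible by $7$, put $J=8r/7$, and use the $(r,J)$-ladder. By \eqref{eq:step},
\begin{equation}\label{eq:tail}
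\frac1r\sum_{l=j}^J(1-z_l)=z_j .
\end{equation}
Fix also $s\in(0,1)$ and an integer $K$. Asymptotic notation refers to $\delta\to0$, with constants that depend only on $r$, $s$ and $K$.

\paragraph{The instance.}
The possible values are $g_1>v_1>g_2>\dots>g_K>v_K$, where $g_1=1$, $v_\ell=\delta^\ell g_\ell$ and $g_{\ell+1}=\delta v_\ell$. Value $g_\ell$ has probability $q_\ell$, and value $v_\ell$ has probability $q'_\ell$. These probabilities sum to $1$ and satisfy
\[
g_\ell q_\ell=\delta\,v_\ell q'_\ell,\qquad v_\ell q'_\ell=\delta\,g_{\ell+1}q_{\ell+1}.
\]
For each $\ell\in[K]$ there are $J+1$ campaigns.
\begin{itemize}
\item The \emph{slack} campaign $(\ell,0)$ has target $v_\ell/s$. The rule $x^*$ serves it exactly when its value is $g_\ell$. This gives normalized value $\omega_\ell=s\delta^{-\ell}q_\ell=s\delta q'_\ell$. The campaign has probability $\alpha/\omega_\ell$.
\item For $j\in[J]$, the \emph{tight} campaign $(\ell,j)$ has target $z_jv_\ell$. The rule $x^*$ serves it exactly when its value is $v_\ell$. This gives normalized value $\omega_{\ell j}=q'_\ell/z_j$. The campaign has probability $\alpha/(r\omega_{\ell j})$.
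\end{itemize}
The remaining probability goes to a campaign with target $1$, which $x^*$ never serves. Its net gain is at most $0$, because all values are at most $1$. By \eqref{eq:tail},
\[
L^*=\alpha K\Bigl(1+\frac Jr\Bigr),\qquad C^*=\alpha K\Bigl(\frac Jr-z_1+o(1)\Bigr).
\]
For large $n$, choose $\alpha$ so that $nC^*=k$. Lemma~\ref{lem:reduction} applies with $\gamma=1/k$.

\paragraph{Bounds from RoS alone.}
Let $\theta=(\ell,j)$ be tight. Values above $v_\ell$ contribute at most $2\delta\omega_{\ell j}$ to her normalized value. Values below $v_\ell$ have normalized value at most $\delta/z_j\le1$ per unit. Hence
\begin{equation}\label{eq:tight}
P_\theta-C_\theta\le\Bigl(\frac1{z_j}-1\Bigr)q'_\ell+2\delta\omega_{\ell j}=(1-z_j+2\delta)\,\omega_{\ell j}.
\end{equation}
Call $\theta$ \emph{active} if its net gain is at least $\sqrt\delta\,\omega_{\ell j}$.

For the slack campaign $(\ell,0)$, write $W_\ell$, $P_\ell$ and $C_\ell$ for its truthful normalized value, payment and probability of service. Put $y_\ell=x((\ell,0),g_\ell)$. Values below $g_\ell$ have normalized value at most $s$, so
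\begin{equation}\label{eq:slack}
P_\ell\le W_\ell\le(y_\ell+2\delta)\,\omega_\ell+sC_\ell .
\end{equation}
Call scale $\ell$ \emph{good} if it has an active tight campaign and $P_\ell\ge C_\ell$. At a good scale, \eqref{eq:slack} implies
\begin{equation}\label{eq:Wbound}
W_\ell\le\frac{1+2\delta}{1-s}\,\omega_\ell .
\end{equation}

\paragraph{The multiplier of a slack campaign.}
Fix a good scale $\ell$, and let $j$ be the least index such that $\theta=(\ell,j)$ is active. Choosing a strategy for campaign $(\ell,0)$ is a linear program with the single side constraint $P\le W$. By duality and complementary slackness, there is $\kappa_\ell\in[0,1)$ such that every strategy $f$ satisfies
\begin{equation}\label{eq:lagrange}
W(f)-\kappa_\ell P(f)\le W_\ell-\kappa_\ell P_\ell=(1-\kappa_\ell)W_\ell .
\end{equation}
We apply this to three strategies.

First, report campaign $\theta$ and the true value. This pays $P_\theta\ge\sqrt\delta\,q'_\ell=\omega_\ell/(s\sqrt\delta)$. By the RoS constraint of $\theta$, it has normalized value at least $sz_jP_\theta$. Thus $(sz_j-\kappa_\ell)P_\theta=O(\omega_\ell)$ whenever the left side is positive, and so
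\begin{equation}\label{eq:kappa}
\kappa_\ell\ge sz_j-o(1).
\end{equation}

Second, report truthfully, except that value $g_\ell$ is reported as some other value $v$. The normalized value of $g_\ell$ is $s\delta^{-\ell}$. By \eqref{eq:lagrange} and \eqref{eq:kappa},
\begin{equation}\label{eq:price}
p((\ell,0),g_\ell)-p((\ell,0),v)\le s\delta^{-\ell}/\kappa_\ell=O(\delta^{-\ell})\qquad\text{for every }v.
\end{equation}

Third, let $h$ be the last good scale before $\ell$. Report campaign $(h,0)$, report value $g_\ell$ as $g_h$, and report all other values truthfully. This has normalized value at least $y_h\omega_\ell$. By \eqref{eq:Wbound} and \eqref{eq:price} at scale $h$, it pays at most $O(\omega_h)+q_\ell\,O(\delta^{-h})=o(\omega_\ell)$. Hence
\begin{equation}\label{eq:previous}
(1-\kappa_\ell)W_\ell\ge(y_h-o(1))\,\omega_\ell .
\end{equation}
If $\ell$ is the first good scale, then \eqref{eq:previous} holds trivially with $y_h$ replaced by $0$.

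Subtracting \eqref{eq:previous} from \eqref{eq:slack} gives $\kappa_\ell W_\ell\le(y_\ell-y_h+o(1))\omega_\ell+sC_\ell$. Combining this with \eqref{eq:kappa} and \eqref{eq:Wbound}, we obtain
\begin{equation}\label{eq:slackgain}
\frac{P_\ell-C_\ell}{\omega_\ell}\le\frac{1-z_j}{1-s}+\frac{y_\ell-y_h}{s}+o(1).
\end{equation}

\paragraph{Summing over scales.}
We measure each scale's contribution to the expected net gain in units of $\alpha$. If no tight campaign is active, the scale contributes at most $1+o(1)$, by \eqref{eq:slack}.

Otherwise, let $j$ be the least active index. By \eqref{eq:tight} and \eqref{eq:tail}, the tight campaigns contribute at most $z_j+o(1)$. The slack campaign contributes a negative amount if the scale is not good, and at most the right side of \eqref{eq:slackgain} if it is.

The terms $(y_\ell-y_h)/s$ telescope over the good scales to at most $1/s$. So we may take
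\[
\Gamma=\alpha K\Bigl(\frac1{1-s}+\frac1{sK}+o(1)\Bigr).
\]
Choose $r$ large, $s$ small, $K$ large and $\delta$ small, in this order, and let $k$ be large. The bound of Lemma~\ref{lem:reduction} on the ratio approaches
\[
\lim_{r\to\infty}\frac{1+J/r-z_1}{1+J/r}=\frac{8+7e^{-8/7}}{15}<0.6822 .\qedhere
\]
\end{proof}

\begin{remark}
Theorems~\ref{thm:anonymous} and~\ref{thm:nobudget} use the buyer's ability to randomize over campaign reports. We do not claim them for mechanisms that are truthful only against screening strategies. Theorem~\ref{thm:upper} does not use this ability.
\end{remark}

\section{Half of the First Best in Every Market}\label{sec:half}
We now turn to mechanisms. Each of them offers every buyer a menu of lotteries at scaled prices, and buys from the menu on her behalf. This section develops the common tools and uses them to obtain half of the first best in every downward-closed market.

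\subsection{Menus with Scaled Prices}

\begin{definition}[Menu]
A \emph{menu} for buyer $i$ consists of a finite set $S$ of lotteries over $O_i$, called \emph{tickets}, prices $\lambda\in\mathbb R^S_{\ge0}$, a multiplier $\pi\ge1$, and an allowance $\eps\ge0$. For a sub-probability vector $y$ on $S$, the \emph{charge} is
\[
\varphi(y)=(\pi\,\lambda\cdot y-\eps)^+ .
\]
\end{definition}

A \emph{plan} $a$ for campaign $\theta$ assigns a sub-probability vector $a(v)$ on $S$ to each valuation $v$ that can occur with $\theta$. Its normalized value is
\[
W_\theta(a)=\E_{v\mid\theta}\Bigl[\sum_{s\in S}a_s(v)\,v(s)\Bigr]\Big/\tau_\theta .
\]
The plan is \emph{affordable} if $\E_{v\mid\theta}[\varphi(a(v))]\le\min\{B_\theta,W_\theta(a)\}$. It is \emph{optimal} if it maximizes $W_\theta$ among affordable plans. The affordable plans form a compact convex set that contains $0$, so optimal plans exist.

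Fix an optimal plan $a^\theta$ for each campaign, and put $L_\theta=\min\{B_\theta,W_\theta(a^\theta)\}$. We \emph{run} the menu as follows. On report $(\theta,v)$, draw a request from $a^\theta(v)$, making no request with the leftover probability. Charge the buyer
\begin{equation}\label{eq:payment}
\varphi(a^\theta(v))+\Bigl(L_\theta-\E_{v'\mid\theta}\bigl[\varphi(a^\theta(v'))\bigr]\Bigr).
\end{equation}
The term in parentheses is a nonnegative fee. It makes the buyer's budget or RoS constraint bind.

A mechanism \emph{honors} the menu if the following holds whenever the other buyers are truthful. Conditional on her report and on a request for ticket $s$, the buyer's outcome has distribution $s$. Without a request, her outcome is $\emptyset$.

\begin{lemma}\label{lem:truthful}
A mechanism that runs and honors a menu for every buyer is vBIC. A buyer with campaign $\theta$ pays $L_\theta$ in expectation.
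\end{lemma}

\begin{proof}
By \eqref{eq:payment}, truthful reporting pays $L_\theta$ and has normalized value $W_\theta(a^\theta)$, so it is admissible.

Let $f$ be any strategy for campaign $\theta$. Let $a(v)$ be the distribution of the request when the true valuation is $v$. Then $W(f)=W_\theta(a)$. Fees are nonnegative, $\varphi$ is convex, and $\varphi(0)=0$, so $P(f)\ge\E_{v\mid\theta}[\varphi(a(v))]$. If $f$ is admissible, then $a$ is therefore affordable, and $W(f)\le W_\theta(a^\theta)$.
\end{proof}

Next we compare the multipliers $1/z_1,\dots,1/z_r$ with a benchmark plan. In the lemma below, $L^*$ is the benchmark's liquid value and $C^*$ is its cost at the unscaled prices.

\begin{lemma}\label{lem:ladder}
Let $L^*,C^*,L_j,C_j\ge0$. Suppose that for each $j\in[r]$ we have $C_j\le z_jL_j+\eps$, and that $L_j\ge L^*$ whenever $C^*\le z_jL^*$. Then
\[
\frac1r\sum_{j=1}^r(L_j-C_j)\ge\rho_rL^*-C^*-\eps .
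\]
\end{lemma}

\begin{proof}
Let $t$ be the number of indices $j\in[r]$ with $C^*\le z_jL^*$. These are the indices $1,\dots,t$, and $z_{t+1}L^*\le C^*$. By \eqref{eq:step},
\[
\frac1r\sum_{j=1}^r(L_j-C_j)+\eps\ge\sum_{j=1}^r\frac{1-z_j}{r}L_j\ge L^*\sum_{j=1}^t(z_j-z_{j+1})=(\rho_r-z_{t+1})L^*\ge\rho_rL^*-C^* .\qedhere
\]
\end{proof}

\subsection{The Mechanism}
Let $A$ be a first-best allocation rule that respects the symmetries of the market. For $s\in S_i$, let ticket $s$ be the distribution of buyer $i$'s outcome under $A$ when her draw is $s$. We treat $D_i(s)$ as the supply of this ticket.

The next two lemmas concern a \emph{class} of $r$ buyers who share a prior $D$, with support $S$, and who have the same tickets. A single buyer is a class with $r=1$. Member $j$ of the class gets the multiplier $1/z_j$. Given plans $a^{\theta,j}$, let
\[
d_j=\E_{(\theta,v)\sim D}\bigl[a^{\theta,j}(v)\bigr]
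\]
be her distribution of requests. The following lemma is proved in Appendix~\ref{app:clearing}.

\begin{lemma}[Market clearing]\label{lem:clearing}
For every allowance $\eps>0$, there are common prices $\lambda$ and optimal plans $a^{\theta,j}$ such that $\frac1r\sum_jd_j(s)\le D(s)$ for every $s\in S$, with equality whenever $\lambda_s>0$.
\end{lemma}

\begin{lemma}\label{lem:revenue}
For these prices and plans, let $L_{\theta,j}=\min\{B_\theta,W_\theta(a^{\theta,j})\}$ and $L^*_\theta=\min\{B_\theta,W^A(\theta)\}$. Then
\[
\frac1r\sum_{j=1}^r\E_\theta[L_{\theta,j}]\ge\rho_r\E_\theta[L^*_\theta]-\eps .
\]
\end{lemma}

\begin{proof}
Fix $\theta$. The benchmark plan requests ticket $(\theta,v)$ at valuation $v$. Its normalized value is $W^A(\theta)$, and its unscaled cost is $C^*_\theta=\E_{v\mid\theta}[\lambda_{(\theta,v)}]$. Put $C_{\theta,j}=\E_{v\mid\theta}[\lambda\cdot a^{\theta,j}(v)]$.

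Affordability gives $C_{\theta,j}/z_j-\eps\le L_{\theta,j}$, so $C_{\theta,j}\le z_jL_{\theta,j}+\eps$. If $C^*_\theta\le z_jL^*_\theta$, then member $j$ can afford the benchmark plan, and so $L_{\theta,j}\ge L^*_\theta$. Thus Lemma~\ref{lem:ladder} applies to each campaign.

Now take expectations over $\theta$. By Lemma~\ref{lem:clearing},
\[
\frac1r\sum_j\E_\theta[C_{\theta,j}]=\lambda\cdot\frac1r\sum_jd_j=\lambda\cdot D=\E_\theta[C^*_\theta].
\]
The costs on the two sides therefore cancel.
\end{proof}

\begin{mechanism}\label{mech:half}
For each buyer $i$, apply Lemma~\ref{lem:clearing} with $r=1$, so that her multiplier is $2$. Let $d_i\le D_i$ be her distribution of requests.
\begin{enumerate}
\item Run each buyer's menu, charging the payment \eqref{eq:payment}.
\item If buyer $i$ requests a ticket, let $s_i$ be that ticket. Otherwise draw $s_i$ with probability proportional to $D_i-d_i$, or from $D_i$ if $d_i=D_i$.
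\item Compute $A(s_1,\dots,s_n)$. Give each buyer who made a request her outcome, and give every other buyer $\emptyset$.
\end{enumerate}
\end{mechanism}

\begin{theorem}\label{thm:half}
In every downward-closed market and for every $\eps>0$, Mechanism~\ref{mech:half} is vBIC and earns at least $\frac12\FB-n\eps$. If the buyers are i.i.d.\ and $\mathcal F$ is symmetric, the mechanism can be taken to be anonymous.
\end{theorem}

\begin{proof}
The outcome is feasible because $\mathcal F$ is downward closed. A truthful buyer's $s_i$ has distribution $d_i+(D_i-d_i)=D_i$, independently across buyers. Hence every menu is honored. Truthfulness follows from Lemma~\ref{lem:truthful}, and the revenue bound from Lemma~\ref{lem:revenue} with $\rho_1=1/2$. In a symmetric market, use the same prices and plans for every buyer.
\end{proof}

\begin{remark}
The proof uses the optimality of $A$ only to identify the benchmark. Starting from any allocation rule, the mechanism collects from each buyer separately half of her liquid value under that rule, less $\eps$.
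\end{remark}

\section{Optimal Revenue Guarantees in Large Markets}\label{sec:large}
To exceed $1/2$ we must use several multipliers. Drawing a random multiplier for each buyer does not help, because she would pool her constraints across the draws. Instead, we assign different multipliers to different buyers. Those with small multipliers then request more than their share, and we must show that the others leave enough room for them.

\subsection{Replicated Matroid Markets}
A matroid market is \emph{$r$-replicated} if its buyers are partitioned into classes of size $r$ with two properties. The members of a class share a prior, and permuting them preserves the matroid. For example, a $k$-unit market with $n$ i.i.d.\ buyers is $n$-replicated, for every $k$.

\begin{theorem}\label{thm:matroid}
In every $r$-replicated matroid market and for every $\eps>0$, there is a vBIC mechanism that earns at least $\rho_r\FB-n\eps$.
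\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:clearing} to each class, and run the resulting menus. By Lemmas~\ref{lem:truthful} and~\ref{lem:revenue}, it suffices to honor all of them at once.

Let $X_i(s)$ be the probability of service in ticket $s$. It is the same for all members of a class. Let $d_i$ be buyer $i$'s distribution of requests. Let $G(p)$ be the expected rank of a random set that contains each buyer $i$ independently with probability $p_i$. Treat making no request as a further type, served with probability $0$. By Theorem~\ref{thm:border}, it is enough to show that for all sets $T_i\subseteq S_i$,
\begin{equation}\label{eq:border}
\sum_i\sum_{s\in T_i}d_i(s)X_i(s)\le G(p),\qquad\text{where }p_i=d_i(T_i).
\end{equation}

For a class $N$ with prior $D$, define
\[
\sigma_N(s)=\frac1{rD(s)}\sum_{i\in N:\,s\in T_i}d_i(s).
\]
By Lemma~\ref{lem:clearing}, $\sigma_N(s)\in[0,1]$. Draw $(s_1,\dots,s_n)$ from the priors and run $A$. Independently, mark each buyer $i\in N$ with probability $\sigma_N(s_i)$.

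The expected number of buyers who are both marked and served equals the left side of \eqref{eq:border}. These buyers form an independent subset of the marked set. Buyers are marked independently of one another, each with probability $\bar p_i$, the average of $p$ over her class. So the left side of \eqref{eq:border} is at most $G(\bar p)$.

It remains to show that $G(\bar p)\le G(p)$. The function $G$ is multilinear, and submodularity of the rank gives $\partial^2G/\partial p_i\partial p_{i'}\le0$. Hence $G$ is convex in the direction $e_i-e_{i'}$, as in~\cite{CCPV11}. When $i$ and $i'$ belong to the same class, $G$ is also symmetric in $p_i$ and $p_{i'}$. Replacing these two coordinates by their average therefore does not increase $G$. Repeatedly averaging the largest and smallest coordinates of each class converges to $\bar p$, and the claim follows by continuity.
\end{proof}

For a single item, the guarantee is $5/9$ with two i.i.d.\ buyers, and it tends to $1-1/e$ as their number grows. By Theorem~\ref{thm:upper}, this limit is optimal.

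\subsection{Markets with Large Supply}
When supply is large, the buyers need not resemble one another.

\begin{theorem}\label{thm:supply}
In every $k$-unit market with $k\ge5$ and independent buyers, and for every $\eps>0$, there is a vBIC mechanism that earns at least
\[
\Bigl(1-\frac1e\Bigr)\Bigl(1-\frac2{\sqrt k}\Bigr)\Bigl(1-\frac3k\Bigr)\FB-\eps .
\]
\end{theorem}

\begin{proof}
Put $\beta=1-2/\sqrt k$ and $c=1-3/k$. Each menu has allowance $0$ and a single ticket, which serves the buyer with probability $\beta$. Let $Q_i$ be the set of pairs $(C,L)$ that can arise from such a menu for buyer $i$ and a choice of optimal plans. Here $C$ is her probability of making a request, and $L=\E_\theta[L_\theta]$. Each $Q_i$ is bounded. Let $Q$ be the closed convex hull of $\sum_iQ_i$.

\paragraph{Choosing the menus.}
As a benchmark, let each buyer request the ticket with $c$ times her interim probability of service under the first best. Let $C^*$ be the total request probability of this benchmark, and $L^*$ its total liquid value. Then $C^*\le k-3$ and $L^*\ge\beta c\,\FB$.

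Fix a price $\lambda\ge0$ and an integer $r$. As in the proof of Lemma~\ref{lem:revenue}, Lemma~\ref{lem:ladder} applies to every campaign of every buyer under the multipliers $1/z_1,\dots,1/z_r$. Sum over buyers, average over the multipliers, and let $r\to\infty$. This gives
\[
\max_{(C,L)\in Q}\bigl(L-\lambda(C-C^*)\bigr)\ge(1-1/e)L^*\qquad\text{for every }\lambda\ge0 .
\]
The set $Q$ is compact and convex. By the minimax theorem, it contains a point with $C\le C^*$ and $L\ge(1-1/e)L^*$. Hence the convex hull of $\sum_iQ_i$ contains a point with $C\le k-2$ and $L\ge(1-1/e)L^*-\eps$.

By the Shapley--Folkman lemma in the plane~\cite{Starr69}, this point is a sum of points of the convex hulls of the sets $Q_i$, all but at most two of which lie in $Q_i$ itself. Replace each exceptional point by a point of $Q_i$ whose second coordinate is at least as large. Each replacement raises $C$ by at most $1$. We obtain one menu per buyer, with at most $k$ requests in expectation and with $L\ge(1-1/e)\beta c\,\FB-\eps$.

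\paragraph{Honoring the menus.}
If there are $Z$ requests, select $\min\{k,Z\}$ of them uniformly at random. The number of requests from buyers other than $i$ has mean and variance at most $k$. So, conditional on her own request, buyer $i$ is selected with probability at least
\[
1-\frac{\E(Z-k)^+}{k}\ge1-\frac{1+\sqrt k}{k}\ge\beta .
\]
This probability does not depend on her report. Serve a selected buyer with the further probability that brings her total to exactly $\beta$. Every menu is then honored, and Lemma~\ref{lem:truthful} completes the proof.
\end{proof}

\appendix
\section{Supporting Lemmas}

\subsection{Interim Feasibility in Matroids}
We use the following extension of Border's theorem~\cite{Border91}.

\begin{theorem}[\cite{AFHHM12}]\label{thm:border}
Let the buyers have independent types $s_i$, drawn from finitely supported distributions $d_i$, and let $X_i(s)\ge0$. There is a randomized rule that always serves an independent set of a given matroid, and serves buyer $i$ of type $s$ with interim probability $X_i(s)$, if and only if all sets of types $T_1,\dots,T_n$ satisfy
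\[
\sum_i\sum_{s\in T_i}d_i(s)X_i(s)\le\E\bigl[\rank\{i:s_i\in T_i\}\bigr].
\]
\end{theorem}

\subsection{Existence of Clearing Prices}\label{app:clearing}
At allowance $0$, a buyer whose value equals the scaled price buys as much as she can, while at any higher price she buys nothing. The positive allowance removes this discontinuity.

\begin{proof}[Proof of Lemma~\ref{lem:clearing}]
Fix a campaign $\theta$ and a multiplier $\pi$, and write $\varphi_\lambda$ for the charge at prices $\lambda$. The set of optimal plans is nonempty and convex. We claim that, as a function of $\lambda$, it has a closed graph.

Let $\lambda^t\to\lambda$, and let $a^t\to a$, where $a^t$ is optimal at $\lambda^t$. By continuity, $a$ is affordable at $\lambda$. Let $a'$ be any plan that is affordable at $\lambda$, and fix $\eta\in(0,1)$. For large $t$ and all $v$, we have $(1-\eta)\pi(\lambda^t-\lambda)\cdot a'(v)\le\eta\eps$. Consequently
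\[
\varphi_{\lambda^t}\bigl((1-\eta)a'(v)\bigr)\le(1-\eta)\,\varphi_\lambda(a'(v)).
\]
So $(1-\eta)a'$ is affordable at $\lambda^t$, and $W_\theta(a^t)\ge(1-\eta)W_\theta(a')$. Letting $t\to\infty$ and then $\eta\to0$ shows that $a$ is optimal at $\lambda$.

Let $H$ bound all normalized values, and choose $\Lambda>(H+\eps)/\min_sD(s)$. Consider the compact convex set of prices $\lambda\in[0,\Lambda]^S$ and families of plans $(a^{\theta,j})$. Write $d=\frac1r\sum_jd_j$ for the average demand of a family. Map each point of this set to the product of
\begin{itemize}
\item the maximizers of $\lambda'\cdot(d-D)$ over $\lambda'\in[0,\Lambda]^S$, and
\item for each $(\theta,j)$, the optimal plans at prices $\lambda$ and multiplier $1/z_j$.
\end{itemize}
This correspondence has nonempty convex values and a closed graph. By Kakutani's theorem, it has a fixed point.

At the fixed point, $d(s)<D(s)$ implies $\lambda_s=0$. Suppose that $d(s)>D(s)$ for some $s$. Then $\lambda_s=\Lambda$, and so $\lambda\cdot d>H+\eps$. However, every affordable plan satisfies $\E_{v\mid\theta}[\lambda\cdot a(v)]\le H+\eps$, because $\pi\ge1$. This contradiction shows that $d\le D$.
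\end{proof}

\end{document}
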